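# Extremal subspaces and porous sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinbock proved that extremality and strong extremality pass from an affine subspace of $\mathbb R^n$ to its nondegenerate submanifolds, and that one point of the subspace suffices to certify either property. We give a short self-contained proof which does not use the quantitative nondivergence theorem, $(C,\alpha)$-good functions, flags of subgroups or covering theorems. It rests on the observation that the level sets of a standard height function on lattices are porous.

## 1. Introduction

Throughout, $\|\cdot\|$ is the Euclidean norm or the associated operator norm, $\|\cdot\|_\infty$ is the supremum norm, and $|S|$ is the Lebesgue outer measure of $S\subset\mathbb R^d$. Points $\mathbf y\in\mathbb R^n$ are rows and integer vectors $\mathbf q$ are columns. We put $\Pi_+(\mathbf q)=\prod_i\max(|q_i|,1)$.

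For $\mathbf y\in\mathbb R^n$ consider the inequalities
$$
|\mathbf y\mathbf q+p|\le\|\mathbf q\|_\infty^{-v}\qquad\text{and}\qquad|\mathbf y\mathbf q+p|\le\Pi_+(\mathbf q)^{-v/n}.\tag{1.1}
$$
Let $\omega(\mathbf y)$, respectively $\omega^\times(\mathbf y)$, be the supremum of those $v$ for which the first, respectively the second, holds for infinitely many $\mathbf q\in\mathbb Z^n$ with suitable $p\in\mathbb Z$. Both exponents are at least $n$ by Dirichlet's Theorem, and equal $n$ almost everywhere by the Borel–Cantelli Lemma. One calls $\mathbf y$ *very well approximable* (VWA) if $\omega(\mathbf y)>n$, and *very well multiplicatively approximable* (VWMA) if $\omega^\times(\mathbf y)>n$. A map $\mathbf f$ from an open set $U\subset\mathbb R^d$ to $\mathbb R^n$ is *extremal* (*strongly extremal*) if $\mathbf f(\mathbf x)$ is VWA (VWMA) only on a null set of $\mathbf x$. These terms apply to submanifolds through their parametrizations.

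Let $\mathcal L\subset\mathbb R^n$ be an affine subspace, parallel to the linear subspace $\mathcal L_0$. A map $\mathbf f:U\to\mathcal L$ is *nondegenerate in $\mathcal L$ at* $\mathbf x_0$ if, for some $l\ge1$, it is $C^l$ near $\mathbf x_0$ and its partial derivatives at $\mathbf x_0$ of orders $1,\dots,l$ span $\mathcal L_0$. It is *nondegenerate in* $\mathcal L$ if this holds at almost every point.

Sprindžuk [Sp1] settled Mahler's problem by showing that the curve $(x,\dots,x^n)$ is extremal. Kleinbock and Margulis [KM] proved that all maps nondegenerate in $\mathbb R^n$ are strongly extremal, confirming the conjectures of [Sp2]. Our subject is Kleinbock's generalization of their theorem.

**Theorem 1.1** ([K1, Theorems 1.2 and 1.4]). *For every affine subspace $\mathcal L\subset\mathbb R^n$ the following hold.*

(a) *If $\mathcal L$ is extremal (strongly extremal), so is every map $\mathbf f:U\to\mathcal L$ nondegenerate in $\mathcal L$.*

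(b) *Otherwise every point of $\mathcal L$ is VWA (VWMA).*

We prove it in the following stronger form.

**Theorem 1.2.** *Let $\mathbf f:U\to\mathcal L$ be nondegenerate in $\mathcal L$, and let $\mathbf y_0\in\mathcal L$. Then for almost every $\mathbf x\in U$,*
$$
\omega(\mathbf f(\mathbf x))\le\omega(\mathbf y_0)\qquad\text{and}\qquad\omega^\times(\mathbf f(\mathbf x))\le\omega^\times(\mathbf y_0).
$$

Thus, if a single point of $\mathcal L$ is not VWA (VWMA), every map nondegenerate in $\mathcal L$ is extremal (strongly extremal). This gives (a). Applied to an affine parametrization of $\mathcal L$, it gives (b). The first inequality of Theorem 1.2 is due to Kleinbock [K2]; for the second in the case of hyperplanes, see Zhang [Z].

The proofs in [K1, K2] rely on two substantial results from [KM]. One is the $(C,\alpha)$-good property of nondegenerate maps. The other is the quantitative nondivergence estimate, which is proved by an induction that builds flags of subgroups and applies Besicovitch's Covering Theorem at each stage. In [K3] Kleinbock shortened the deduction from these results, for analytic manifolds, by applying Minkowski's Theorem at one reference point. We borrow that device. The method was extended to much more general measures in [DFSU], and de Saxcé [Sa] gave a new proof of the nondivergence estimate using Harder–Narasimhan filtrations and Grayson polygons. The papers [K3] and [Sa] are the closest to this one.

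Here we attach to each point a single subgroup, the one of least weighted covolume. We then sort the points by the rank of this subgroup and the dyadic size of the minimum. Within one class, the weighted covolume of a minimizing subgroup omits a long interval of values. This forces the class to have holes at many scales, and hence small measure.

The ingredients have precedents. The weights come from Eskin, Margulis and Mozes [EMM]. The uniqueness of a near-minimizer in each rank was used by Benoist and Quint [BQ], and is akin to the reduction theory of Stuhler and Grayson [St, G]. Counting scales with holes is the idea behind mean porosity [KR]. What this paper contributes is the argument of §4, which combines them and replaces the induction over flags.

Sections 2 and 3 contain one lemma on lattices and two on cubes. The measure estimate is proved in §4, and Theorem 1.2 in §5. Beyond calculus and linear algebra, we assume only Minkowski's convex body theorem and the Borel–Cantelli Lemma.

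## 2. Lattices and minimal subgroups

Put $k=n+1$. If $\Delta\subset\mathbb R^k$ is a discrete subgroup with basis $\mathbf v_1,\dots,\mathbf v_j$, its covolume is $\|\Delta\|=\|\mathbf v_1\wedge\dots\wedge\mathbf v_j\|$, with the convention $\|\{0\}\|=1$. For $j\ge1$ let $\delta(\Delta)$ be the length of a shortest nonzero vector of $\Delta$. Minkowski's Theorem, applied to a cube in the span of $\Delta$, gives
$$
\delta(\Delta)\le\sqrt j\,\|\Delta\|^{1/j}.\tag{2.1}
$$

A subgroup of a lattice is *primitive* if it contains every lattice point of its real span. Two primitive subgroups of the same lattice satisfy the well-known inequality
$$
\|\Delta\cap\Delta'\|\,\|\Delta+\Delta'\|\le\|\Delta\|\,\|\Delta'\|.\tag{2.2}
$$
To see this, extend a basis of $\Delta\cap\Delta'$ to bases of $\Delta$ and $\Delta'$. Then (2.2) reads $\|\mathbf a\|\,\|\mathbf a\wedge\mathbf b\wedge\mathbf b'\|\le\|\mathbf a\wedge\mathbf b\|\,\|\mathbf a\wedge\mathbf b'\|$, with $\mathbf a,\mathbf b,\mathbf b'$ decomposable. Projecting the factors of $\mathbf b,\mathbf b'$ to the orthogonal complement of $\Delta\cap\Delta'$ changes neither side, and reduces the claim to Hadamard's inequality $\|\mathbf b\wedge\mathbf b'\|\le\|\mathbf b\|\,\|\mathbf b'\|$.

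As in [D, KM], we encode $\mathbf y\in\mathbb R^n$ by the matrix
$$
u_{\mathbf y}=\begin{pmatrix}1&\mathbf y\\0&I_n\end{pmatrix},\qquad u_{\mathbf y}\binom p{\mathbf q}=\binom{\mathbf y\mathbf q+p}{\mathbf q}.
$$
Fix $g\in\operatorname{GL}_k(\mathbb R)$ and $K\ge1$. For a subgroup $\Gamma\subset\mathbb Z^k$ of rank $j$, where $0\le j\le k$, define
$$
\varphi_\Gamma(\mathbf y)=K^{j(k-j)}\|gu_{\mathbf y}\Gamma\|,\qquad\text{and let}\qquad m(\mathbf y)=\min_\Gamma\varphi_\Gamma(\mathbf y).\tag{2.3}
$$
The minimum runs over subgroups of all ranks. It exists and is positive because each $\bigwedge^j(gu_{\mathbf y}\mathbb Z^k)$ is discrete. We call $\Gamma$ *minimal at* $\mathbf y$ if $\varphi_\Gamma(\mathbf y)=m(\mathbf y)$. Such a subgroup is primitive, since enlarging a subgroup within its span lowers the covolume.

Note that *$\varphi_\Gamma$ is the norm of a vector-valued affine function of $\mathbf y$.* Indeed, $u_{\mathbf y}$ adds to each vector a multiple of the first coordinate vector $\mathbf e_0$, with coefficient linear in $\mathbf y$, and $\mathbf e_0\wedge\mathbf e_0=0$.

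**Lemma 2.1.** *Let $\Gamma\ne\Gamma'$ be primitive subgroups of the same rank, with $\Gamma'$ minimal at $\mathbf y$. Then $\varphi_\Gamma(\mathbf y)\ge K^2m(\mathbf y)$.*

*Proof.* If $j$ is the common rank, then $\Gamma\cap\Gamma'$ and $\Gamma+\Gamma'$ have ranks $j-i$ and $j+i$ for some $i\ge1$. Their exponents of $K$ in (2.3) add up to $2j(k-j)-2i^2$. So by (2.2),
$$
m(\mathbf y)^2\le\varphi_{\Gamma\cap\Gamma'}(\mathbf y)\,\varphi_{\Gamma+\Gamma'}(\mathbf y)\le K^{-2}\varphi_\Gamma(\mathbf y)\,\varphi_{\Gamma'}(\mathbf y)=K^{-2}\varphi_\Gamma(\mathbf y)\,m(\mathbf y).\qquad\square
$$

## 3. Nondegenerate maps and porous sets

A *cube* is a set $\mathbf z+rJ$, where $J=[0,1)^d$ and $r>0$. Given an integer $M\ge2$, each cube is partitioned into $M^d$ equal cubes, its *children*. Its *descendants* are the cube itself, its children, their children, and so on.

The next lemma contains all that we need from nondegeneracy. It is proved by the familiar comparison with Taylor polynomials.

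**Lemma 3.1.** *Let $\mathbf f:U\to\mathcal L$ be nondegenerate in $\mathcal L$ at $\mathbf x_0$, and let $\mathbf y_0\in\mathcal L$. There are a cube $Q_0$ centered at $\mathbf x_0$, on whose closure $\mathbf f$ is continuous, an integer $M\ge2$, and constants $\lambda>1$, $C_0\ge1$ with the following property. If $A$ is any affine map from $\mathbb R^n$ to a Euclidean space, $\varphi=\|A\circ\mathbf f\|$, and $Q\subset Q_0$ is any cube, then*

(i) $\sup_{Q'}\varphi\ge\lambda^{-1}\sup_Q\varphi$ *for every child $Q'$ of $Q$;*

(ii) $\inf_{Q'}\varphi\ge\frac12\sup_Q\varphi$ *for some child $Q'$ of $Q$;*

(iii) $\sup_{Q_0}\varphi\ge\|A(\mathbf y_0)\|/C_0$.

*Proof.* Take $l$ as in the definition of nondegeneracy. The polynomials $P$ of degree at most $l$ with $\sup_J|P|=1$ form a compact set. So we can choose $M$ such that each of them oscillates by at most $1/4$ on every child $J'$ of $J$. We can then choose $0<c\le1/6$ such that always $\sup_{J'}|P|\ge3c$.

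Suppose that a function $G$ is within $c$ of such a $P$ on $J$. Then $\sup_J|G|\le7/6$, and $\sup_{J'}|G|\ge2c$ for every child $J'$. On a child with $\sup_{J'}|P|=1$ we have $|G|\ge\frac34-\frac16=\frac7{12}$. By homogeneity, $|G|$ satisfies (i) and (ii) on $J$, with $\lambda=1/c$, whenever
$$
\sup_J|G-P|\le c\,\sup_J|P|\quad\text{for some }P\text{ of degree at most }l.\tag{3.1}
$$

It suffices to prove (i) and (ii) for real-valued $A$. Indeed, given $Q$, there is a unit vector $\mathbf w$ such that $|\langle\mathbf w,A\circ\mathbf f\rangle|$ has the same supremum on $Q$ as $\varphi$, and this function nowhere exceeds $\varphi$. So let $F=A\circ\mathbf f=a+\langle\mathbf b,\mathbf f\rangle$, where we may take $\mathbf b\in\mathcal L_0$. The case $\mathbf b=0$ is trivial, so we normalize $\|\mathbf b\|=1$. By nondegeneracy and compactness of the unit sphere of $\mathcal L_0$, there are $\eta>0$ and a neighborhood of $\mathbf x_0$, both independent of $F$, on which
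$$
\max_{1\le|\beta|\le l}|\partial^\beta F|\ge\eta .
$$

Let $Q_0$ have side at most $1$ and closure in this neighborhood. Let $\theta$ be the largest oscillation on $Q_0$ of a partial derivative of $\mathbf f$ of order $l$. For $Q=\mathbf z+rJ\subset Q_0$ put $G(\boldsymbol\xi)=F(\mathbf z+r\boldsymbol\xi)$, and let $P$ be the Taylor polynomial of $G$ of degree $l$ at $0$. Some derivative of $P$ at $0$ has absolute value at least $\eta r^l$. Equivalence of norms on polynomials and Taylor's formula therefore give
$$
\sup_J|P|\ge c_1\eta r^l,\qquad\sup_J|G-P|\le c_2\theta r^l,
$$
with $c_1,c_2>0$ depending only on $d$ and $l$. If $Q_0$ is small enough, then $c_2\theta\le cc_1\eta$ and (3.1) holds. This proves (i) and (ii).

Finally, by nondegeneracy $\mathbf f(Q_0)$ lies in no proper affine subspace of $\mathcal L$. Hence $\mathbf y_0=\sum a_i\mathbf f(\mathbf x_i)$ for finitely many $\mathbf x_i\in Q_0$ and reals $a_i$ with $\sum a_i=1$. This gives (iii) with $C_0=\sum|a_i|$. $\square$

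We say that a set $S$ *has a hole in* a cube $Q$ if some child of $Q$ is disjoint from $S$.

**Lemma 3.2.** *Let $S$ be a subset of a cube $Q_0$. Suppose that every point of $S$ lies in at least $N$ descendants of $Q_0$ in which $S$ has a hole. Then $|S|\le(1-M^{-d})^N|Q_0|$.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. For $N\ge1$, the maximal descendants in which $S$ has a hole are disjoint and cover $S$. Let $Q$ be one of them. By maximality, for each child $Q'$ of $Q$ the set $S\cap Q'$ satisfies the hypothesis in $Q'$ with $N-1$. At least one of these $M^d$ sets is empty, so
$$
|S\cap Q|\le(M^d-1)(1-M^{-d})^{N-1}M^{-d}|Q|=(1-M^{-d})^N|Q|.
$$
Now sum over $Q$. $\square$

## 4. A measure estimate for nondegenerate maps

We now show that the lattice attached to $\mathbf f(\mathbf x)$ rarely has a much shorter vector than the one attached to $\mathbf y_0$. Write $\kappa(g)=\|g\|\,\|g^{-1}\|$.

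**Theorem 4.1.** *Let $\mathbf f$, $\mathbf y_0$ and $Q_0$ be as in Lemma 3.1. There are $C,\alpha>0$ such that for all $g\in\operatorname{GL}_k(\mathbb R)$ and $\varepsilon>0$, the set*
$$
E=\big\{\mathbf x\in Q_0:\ \delta(gu_{\mathbf f(\mathbf x)}\mathbb Z^k)<\varepsilon\,\delta(gu_{\mathbf y_0}\mathbb Z^k)\big\}
$$
*satisfies $|E|\le C\varepsilon^\alpha\,(1+\log\kappa(g))$.*

*Proof.* Implied constants will be independent of $g$ and $\varepsilon$. Multiplying $g$ by a scalar changes neither $E$ nor $\kappa(g)$, so assume that $\delta(gu_{\mathbf y_0}\mathbb Z^k)=\sqrt k$. Then (2.1) gives
$$
\|gu_{\mathbf y_0}\Gamma\|\ge1\quad\text{for every subgroup }\Gamma\subset\mathbb Z^k.\tag{4.1}
$$
We use (2.3) with $K=2\lambda^{N/2}$, where $N\ge0$ is the largest integer for which
$$
C_0\sqrt k\,K^{n+2}\varepsilon\le1.\tag{4.2}
$$
If there is no such integer, then $\varepsilon$ is bounded below and the theorem holds for large $C$.

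*Step 1: sorting the points.* For $\mathbf x\in E$, the subgroup generated by a shortest vector shows that
$$
m(\mathbf f(\mathbf x))<K^n\sqrt k\,\varepsilon\le(C_0K^2)^{-1}\le1 .
$$
In the other direction, the matrix $gu_{\mathbf y_0-\mathbf f(\mathbf x)}g^{-1}$ carries $gu_{\mathbf f(\mathbf x)}\Gamma$ to $gu_{\mathbf y_0}\Gamma$. Its norm is at most $C_1\kappa(g)$ for a constant $C_1\ge1$, since $\mathbf f$ is bounded on $Q_0$. So (4.1) gives $m(\mathbf f(\mathbf x))\ge(C_1\kappa(g))^{-k}$.

Hence $E$ is covered by $O(1+\log\kappa(g))$ sets of the form
$$
S=\big\{\mathbf x\in Q_0:\ \rho\le m(\mathbf f(\mathbf x))<2\rho,\ \text{and some subgroup of rank }j\text{ is minimal at }\mathbf f(\mathbf x)\big\},
$$
where $0\le j\le k$ and $\rho\le(C_0K^2)^{-1}$ is an integer power of $2$. It remains to show that $|S|=O(\varepsilon^\alpha)$ for each of them.

*Step 2: a gap in values.* Fix $\mathbf x\in S$ and a subgroup $\Gamma$ of rank $j$ which is minimal at $\mathbf f(\mathbf x)$. Put $\varphi=\varphi_\Gamma\circ\mathbf f$. We claim that
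$$
\varphi\ \text{ takes no value in }\ [2\rho,K^2\rho)\ \text{ on }\ S.\tag{4.3}
$$
Indeed, let $\mathbf x'\in S$, and let $\Gamma'$ of rank $j$ be minimal at $\mathbf f(\mathbf x')$. If $\Gamma'=\Gamma$, then $\varphi(\mathbf x')<2\rho$. Otherwise Lemma 2.1 gives $\varphi(\mathbf x')\ge K^2\rho$.

*Step 3: the gap produces holes.* Since $\varphi_\Gamma$ is the norm of an affine map, Lemma 3.1 applies to $\varphi$. Let $Q_0\supset Q_1\supset\cdots$ be the descendants of $Q_0$ containing $\mathbf x$, and put $s_i=\sup_{Q_i}\varphi$. By Lemma 3.1(iii) and (4.1),
$$
s_0\ge1/C_0\ge K^2\rho=4\rho\lambda^N.
$$
On the other hand, $s_i\to\varphi(\mathbf x)<2\rho$, while $s_{i+1}\ge s_i/\lambda$ by Lemma 3.1(i). So the sequence $(s_i)$ visits each of the intervals $[4\rho\lambda^{\nu-1},4\rho\lambda^\nu)$, $\nu=1,\dots,N$. In particular, at least $N$ indices $i$ satisfy $4\rho\le s_i<K^2\rho$.

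For each such $i$, Lemma 3.1(ii) provides a child of $Q_i$ on which $2\rho\le\varphi<K^2\rho$. By (4.3) this child is disjoint from $S$. Since $\mathbf x\in S$ was arbitrary, Lemma 3.2 yields
$$
|S|\le(1-M^{-d})^N|Q_0|.
$$
The maximality of $N$ in (4.2) gives $\lambda^{-N(n+2)/2}=O(\varepsilon)$. Thus $|S|=O(\varepsilon^\alpha)$, where $\alpha>0$ is defined by $1-M^{-d}=\lambda^{-\alpha(n+2)/2}$. $\square$

## 5. Standard and multiplicative approximation

We treat the two exponents together, using the following notation.

- In the standard case, $\sigma=\omega$ and $T_i(\mathbf q)=\max(\|\mathbf q\|_\infty,1)$, and $\mathcal T$ is the set of $\mathbf t\in\mathbb Z_{\ge0}^n$ with equal coordinates.
- In the multiplicative case, $\sigma=\omega^\times$ and $T_i(\mathbf q)=\max(|q_i|,1)$, and $\mathcal T=\mathbb Z_{\ge0}^n$.

With $H(\mathbf q)=T_1(\mathbf q)\cdots T_n(\mathbf q)$, the relevant inequality of (1.1) becomes, for $\mathbf q\neq0$,
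$$
|\mathbf y\mathbf q+p|\le H(\mathbf q)^{-v/n}.\tag{5.1}
$$

*Proof of Theorem 1.2.* We may assume that $\sigma(\mathbf y_0)<\infty$. Countably many cubes $Q_0$ from Lemma 3.1 cover almost all of $U$. Fix one of them, and fix $v>\sigma(\mathbf y_0)$. We will show that for almost every $\mathbf x\in Q_0$, inequality (5.1) with $\mathbf y=\mathbf f(\mathbf x)$ has only finitely many solutions. The theorem then follows by letting $v$ decrease to $\sigma(\mathbf y_0)$ along a sequence.

For $\mathbf t\in\mathcal T$ put $t=t_1+\dots+t_n$ and
$$
g_{\mathbf t}=\operatorname{diag}(e^{vt/n},e^{-t_1},\dots,e^{-t_n}).
$$

First consider $\mathbf y_0$. Choose $\gamma>0$ so small that $v'=(v-n\gamma)/(1+n\gamma)$ exceeds $\sigma(\mathbf y_0)$. The form $\mathbf y_0\mathbf q+p$ vanishes at no nonzero integer vector, since the multiples of that vector would make $\sigma(\mathbf y_0)$ infinite. Hence there is $0<c\le1$ with
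$$
|\mathbf y_0\mathbf q+p|\ge cH(\mathbf q)^{-v'/n}\quad\text{for all nonzero }(p,\mathbf q)\in\mathbb Z^k .
$$
Take such a vector, and take $\mathbf t\in\mathcal T$. Either $e^{-t_i}|q_i|\ge e^{\gamma t}$ for some $i$, or $H(\mathbf q)\le e^{(1+n\gamma)t}$. In the second case $e^{vt/n}|\mathbf y_0\mathbf q+p|\ge ce^{\gamma t}$. Therefore
$$
\delta(g_{\mathbf t}u_{\mathbf y_0}\mathbb Z^k)\ge ce^{\gamma t}\quad\text{for all }\mathbf t\in\mathcal T.\tag{5.2}
$$

Now let $(p,\mathbf q)\ne0$ solve (5.1) with $\mathbf y=\mathbf f(\mathbf x)$, and put $t_i=\lfloor\log T_i(\mathbf q)\rfloor$. Then $\mathbf t\in\mathcal T$, and we have $e^{vt/n}|\mathbf y\mathbf q+p|\le1$ and $e^{-t_i}|q_i|<e$. So $\mathbf x$ belongs to
$$
E_{\mathbf t}=\big\{\mathbf x\in Q_0:\ \delta(g_{\mathbf t}u_{\mathbf f(\mathbf x)}\mathbb Z^k)<e\sqrt k\big\}.
$$
Infinitely many solutions place $\mathbf x$ in $E_{\mathbf t}$ for infinitely many $\mathbf t$.

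Apply Theorem 4.1 with $\varepsilon=c^{-1}\sqrt k\,e^{1-\gamma t}$. In view of (5.2) and the bound $\log\kappa(g_{\mathbf t})\le(1+v/n)t$, it gives
$$
|E_{\mathbf t}|=O\big((1+t)e^{-\alpha\gamma t}\big).
$$
These bounds are summable over $\mathcal T$, and the Borel–Cantelli Lemma completes the proof. $\square$

## 6. Further remarks

**6.1.** Apply Theorem 1.2 to a sequence of points $\mathbf y_0$ whose exponents approach the infimum over $\mathcal L$. It follows that $\omega(\mathbf f(\mathbf x))=\inf_{\mathcal L}\omega$ and $\omega^\times(\mathbf f(\mathbf x))=\inf_{\mathcal L}\omega^\times$ for almost every $\mathbf x$.

**6.2.** Theorem 4.1 is weaker than the estimates of [KM, K2]: it carries a logarithmic factor, and its exponent $\alpha$ is poor. Neither loss matters above, because $\varepsilon$ decays exponentially in $t$. They would matter in Khintchine-type problems.

**6.3.** Deciding from the coefficients of $\mathcal L$ whether it is extremal is a separate question, which plays no part in our proof. See [K1, §4] and [H].

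## References

[BQ] Y. Benoist and J.-F. Quint, *Random walks on finite volume homogeneous spaces*, Invent. Math. **187** (2012), 37–59.

[D] S. G. Dani, *Divergent trajectories of flows on homogeneous spaces and Diophantine approximation*, J. Reine Angew. Math. **359** (1985), 55–89.

[DFSU] T. Das, L. Fishman, D. Simmons and M. Urbański, *Extremality and dynamically defined measures, part I: Diophantine properties of quasi-decaying measures*, arXiv:1504.04778.

[EMM] A. Eskin, G. A. Margulis and S. Mozes, *Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture*, Ann. Math. **147** (1998), 93–141.

[G] D. Grayson, *Reduction theory using semistability*, Comment. Math. Helv. **59** (1984), 600–634.

[H] J.-J. Huang, *Extremal affine subspaces and Khintchine–Jarník type theorems*, arXiv:2208.04255.

[K1] D. Kleinbock, *Extremal subspaces and their submanifolds*, Geom. Funct. Anal. **13** (2003), 437–466.

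[K2] D. Kleinbock, *An extension of quantitative nondivergence and applications to Diophantine exponents*, Trans. Amer. Math. Soc. **360** (2008), 6497–6523.

[K3] D. Kleinbock, *An 'almost all versus no' dichotomy in homogeneous dynamics and Diophantine approximation*, Geom. Dedicata **149** (2010), 205–218.

[KM] D. Kleinbock and G. A. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. Math. **148** (1998), 339–360.

[KR] P. Koskela and S. Rohde, *Hausdorff dimension and mean porosity*, Math. Ann. **309** (1997), 593–609.

[Sa] N. de Saxcé, *Non-divergence in the space of lattices*, Groups Geom. Dyn. **17** (2023), 993–1003.

[Sp1] V. Sprindžuk, *Mahler's problem in metric number theory*, Transl. Math. Monographs **25**, Amer. Math. Soc., 1969.

[Sp2] V. Sprindžuk, *Achievements and problems in Diophantine approximation theory*, Russian Math. Surveys **35** (1980), 1–80.

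[St] U. Stuhler, *Eine Bemerkung zur Reduktionstheorie quadratischer Formen*, Arch. Math. **27** (1976), 604–610.

[Z] Y. Zhang, *Multiplicative Diophantine exponents of hyperplanes and their nondegenerate submanifolds*, arXiv:0910.2017.
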